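\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\Au}{\mathcal{A}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\FJ}{\operatorname{FJ}}

\begin{document}

\title{Mumford's four questions on theta constants with rational characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer the four questions on the theta constants $\vartheta_{a,b}$, $a,b\in\Q$, that Mumford raised in {\it Tata Lectures on Theta}. The method is to treat all rational characteristics together as one vector-valued modular form, and to sum over finite orbits so that the result lies in a space small enough to be identified. First, every congruence cusp form of weight at least $3$ is a polynomial in the theta constants. Second, the derivative $\vartheta'_{a,b}$ is a cubic polynomial in them, as in Jacobi's formula, if and only if $(a-\frac12,b-\frac12)$ has prime power order in $(\Q/\Z)^2$. Third, for every non-square $n$ there are characteristics for which $\vartheta_{a,b}(n\tau)$ is not the quotient of a quadratic polynomial by a linear one. The main result concerns the fourth question, whether the generalized Riemann relations generate all relations. They do not: in every genus $g$ they miss a relation of degree $g+2$, which for $g=1$ is an explicit cubic with four terms. In genus one, however, they span all relations of degree at least $6$, so the ideal of all relations is the radical of the ideal that they generate.
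\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper settles the four questions with which Mumford closes the first chapter of \cite[p.~117]{Mum}. They concern the theta constants and theta derivatives
\[
\vartheta_{a,b}(\tau)=\sum_{x\in a+\Z}e^{\pi i x^2\tau+2\pi i bx},\qquad
\vartheta'_{a,b}(\tau)=2\pi i\sum_{x\in a+\Z}x\,e^{\pi i x^2\tau+2\pi i bx},
\]
with $a,b\in\Q$, and can be paraphrased as follows.
\begin{enumerate}
\item[(I)] Is every cusp form of weight $k\geq3$ for a congruence subgroup a polynomial of degree $2k$ in the theta constants?
\item[(II)] Does Jacobi's formula $\vartheta'_{1/2,1/2}=-\pi\vartheta_{0,0}\vartheta_{0,1/2}\vartheta_{1/2,0}$ generalize, so that every $\vartheta'_{a,b}$ is a cubic polynomial in the theta constants?
\item[(III)] Is $\vartheta_{a,b}(n\tau)$ the quotient of a quadratic polynomial in the $\vartheta_{c,d}(\tau)$ by a linear one?
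\item[(IV)] Do all relations among the theta constants follow from Riemann's relation and its generalizations?
\end{enumerate}
Polynomials are homogeneous throughout, and may involve arbitrary rational characteristics.

\smallskip

Question (II) has received the most attention. After identities of Farkas and Kra \cite{FarKra}, Matsuda \cite{Mat} found rational expressions for small denominators. Zemel \cite{Zem} treated the denominators $4$, $6$ and $8$ using theta constants at rescaled arguments. Bernatska and Kopeliovich \cite{BerKop} expressed every $\vartheta'_{a,b}$ as a rational function of degree $3$ in the theta constants. Their expressions have denominators, so they do not decide whether a cubic polynomial exists. As for (IV), Mumford showed that at a fixed level the moduli space is an irreducible component of the variety cut out by the quartic relations \cite{MumEq}; see \cite{FreSal} for a recent account. Freitag \cite{Fre} described the relations among theta series whose rank is at most half the genus. We know of no earlier answer to (III), to (IV), or to (II) in its polynomial form.

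\smallskip

Sums over finite orbits also appear in the work of Fan, Fathizadeh and Marcolli \cite{FFM}. In their study of Bianchi IX gravitational instantons they meet expressions in theta constants and theta derivatives with rational characteristics. They regard these as the components of a vector-valued modular form, sum over a finite orbit, and identify the sum because it lies in a very small space. We use none of their results, but Lemma \ref{OrbitLem} sums over an orbit in the same spirit. Our other sums come from the theta correspondence, with two commuting groups. One is the modular group, and the other is the orthogonal group of a sum of squares.

\smallskip

Section \ref{PrelimSec} sets up these sums and lists the results that we quote from the theory of the theta correspondence. In Section \ref{CuspSec} we show that the answer to (I) is positive. This is close to the injectivity theorem of Rallis \cite{RalInj} and will not surprise specialists; we give a short direct proof.

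\smallskip

In Section \ref{DerivativeSec} we prove that $\vartheta'_{a,b}$ is a cubic polynomial exactly when the point $(a-\frac12,b-\frac12)$ of $(\Q/\Z)^2$ has prime power order. Thus the answer to (II) is negative, already for $\vartheta'_{0,1/3}$. When a formula exists, it is obtained by summing Jacobi's formula over an orbit. If rescaled arguments are allowed, as in \cite{Zem}, we show that a cubic formula always exists. The link between spinor norms and unary theta series used here is due to Schulze-Pillot \cite{Sch}; see also Snitz \cite{Sni} and Kane and Kim \cite{KanKim}. Section \ref{RescaledSec} gives a negative answer to (III) for every non-square $n$.

\smallskip

Sections \ref{RelationSec} and \ref{CompleteSec} treat (IV). We admit the generalized Riemann relations of \cite[Chapter II, \S6]{Mum} for rational orthogonal matrices of all sizes. In Section \ref{RelationSec} we construct, in each genus $g$, a relation of degree $g+2$ outside the ideal that they generate. In Section \ref{CompleteSec} we prove that in genus one they give every relation of degree at least $6$. The last section collects the answers and says what is left open, and the appendix proves a local lemma.

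\section{Theta series, the Weil representation and sums over orbits}
\label{PrelimSec}

We fix notation and recall the background here. A general reference for the local theory is \cite{MVW}.

\subsection{Theta constants as a vector-valued modular form}

For a rational vector space $V$, let $\Sw(V)=\bigotimes'_p\Sw(V_p)$ be the space of locally constant compactly supported functions on $V\otimes\A_f$. By restriction, these are the functions on $V$ that are supported on a lattice and periodic under a lattice. If $V$ has dimension $m$ and carries a positive definite quadratic form $Q$, we put
\[
\theta(\varphi)(\tau)=\sum_{x\in V}\varphi(x)e^{\pi iQ(x)\tau},\qquad\varphi\in\Sw(V).
\]
In genus $g$ one takes $\varphi\in\Sw(V^g)$ and sums $\varphi(Y)e^{\pi i\operatorname{tr}(T_Y\tau)}$, where $T_Y$ is the Gram matrix of $Y\in V^g$. We write $\langle t_1,\dots,t_m\rangle$ for a diagonal form, and $\Q^m$ always carries the sum of squares.

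\smallskip

The functions $f_{a,b}(x)=1_{a+\Z}(x)e^{2\pi ibx}$ span $\Sw(\Q)$. Hence the space of polynomials of degree $m$ in the theta constants is
\[
R_m=\theta(\Sw(\Q^m)).
\]
We also put $\theta'(f)=\sum_x xf(x)e^{\pi ix^2\tau}$, so that $\vartheta'_{a,b}=2\pi i\,\theta'(f_{a,b})$. The map $\theta'$ kills even functions and is injective on odd ones.

\smallskip

Let $G$ be the metaplectic cover of $SL_2$, and let $\psi=\prod\psi_v$ be the character of $\A/\Q$ with $\psi_\infty(x)=e^{2\pi ix}$. Let $B\supset N$ be the upper triangular and upper unipotent subgroups. In the Weil representation $\omega$, the unipotent and diagonal elements act by
\[
\omega(\mathbf n(b))\varphi(x)=\psi(bQ(x)/2)\varphi(x),\qquad
\omega(\mathbf d(a))\varphi(x)=\chi_V(a)|a|^{m/2}\varphi(ax),
\]
where $\chi_V$ is a unitary character of the cover of the diagonal torus. This action commutes with the action $h\varphi(x)=\varphi(h^{-1}x)$ of the orthogonal group.

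\smallskip

For $k=m/2$, let $M_k$ be the space of modular forms that transform like $\vartheta_{0,0}^m$ under some congruence subgroup, and let $S_k$ be the subspace of cusp forms. These are admissible representations of $G(\A_f)$, and $S_k$ is unitary for the Petersson product. The transformation law of theta series says that $\theta:\Sw(V)\to M_{m/2}$ and $\theta':\Sw(\Q)\to S_{3/2}$ are $G(\A_f)$-equivariant.

\smallskip

The even and odd parts $\Sw(\Q_p)^{\pm}$ are irreducible under $G(\Q_p)$ and have different central characters. Therefore
\[
\Sw(\Q)=\bigoplus_\Sigma\Sw_\Sigma
\]
is a sum of inequivalent irreducible representations. Here $\Sigma$ runs over the finite sets of primes, and $\Sw_\Sigma$ consists of the functions that are odd at the primes in $\Sigma$ and even at the others. Let $\ord(a,b)$ denote the order of $(a-\frac12,b-\frac12)$ in $(\Q/\Z)^2$.

\begin{lemma}\label{ParityLem}
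Write $f_{a,b}=\bigotimes f_p$ and $e=\ord(a,b)$. For odd $p$, the function $f_p$ is even if $p\nmid e$, and is neither even nor odd if $p\mid e$. The function $f_2$ is odd if $e$ is odd, even if $e\equiv2\pmod 4$, and neither if $4\mid e$.
\end{lemma}

\begin{proof}
We have $f_p(x)=1_{a+\Z_p}(x)\psi_p(-bx)$. So $f_p(-x)$ is proportional to $f_p(x)$ if and only if $2a,2b\in\Z_p$, and then the ratio is $\psi_p(2ab)$. This ratio is $-1$ exactly when $p=2$ and $a,b\in\frac12+\Z_2$.
\end{proof}

\subsection{Sums over orbits of the orthogonal group}

Put $H=O(V)(\A_f)$ and $\Gamma=O(V)(\Q)$. The quotient $\Gamma\backslash H$ is compact, and we give it volume $1$. The space $\Au$ of locally constant functions on it is a direct sum of irreducible admissible unitary representations $\sigma=\bigotimes'\sigma_p$.

\smallskip

Let $C(V)$ be the quotient of $\Sw(V)$ by the span of the $\varphi-\gamma\varphi$ with $\gamma\in\Gamma$, and write $[\varphi]$ for the class of $\varphi$. The map $\theta$ factors through $C(V)$. The $H$-orbit of $\varphi$ has finite image in $C(V)$, so for $u\in\Au$ the integrals
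\[
[\varphi,u]=\int_{\Gamma\backslash H}[h\varphi]\,\overline{u(h)}\,dh,\qquad
\theta(\varphi,u)=\int_{\Gamma\backslash H}\theta(h\varphi)\,\overline{u(h)}\,dh
\]
are finite weighted sums. In particular $\theta(\varphi,u)\in\theta(\Sw(V))$. The same definitions apply in genus $g$. For $\alpha\in G(\A_f)$, the constant term of the translate $\alpha\,\theta(\varphi,u)$ is
\begin{equation}\label{ConstantEq}
(\omega(\alpha)\varphi)(0)\int_{\Gamma\backslash H}\overline{u(h)}\,dh .
\end{equation}
Hence $\theta(\varphi,u)$ is a cusp form if $u$ is orthogonal to the constants, and $\theta(\varphi)-\theta(\varphi,1)$ is always a cusp form.

\smallskip

Write the maximal $\sigma_p$-isotypic quotient of $\Sw(V_p)$ as $\sigma_p\otimes\Theta(\sigma_p)$, and put $\Theta(\sigma)=(\Sw(V)\otimes\overline\sigma)_H=\bigotimes'\Theta(\sigma_p)$. The pairing $[\varphi,u]$ is $H$-invariant, so it induces a $G(\A_f)$-map
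\begin{equation}\label{SurjectionEq}
\bigoplus_\sigma\Theta(\sigma)\otimes\overline{\Hom_H(\sigma,\Au)}\longrightarrow C(V).
\end{equation}
This map is onto. Indeed, if a compact open subgroup $H_0$ fixes $\varphi$, then $[\varphi]=[\varphi,u]$ for a multiple $u$ of the indicator function of $\Gamma H_0$.

\smallskip

One weight $u$ plays a special role. Let $c,d$ be positive integers and $V=\Q^g\perp\langle c,cd\rangle$. Let $\sn$ be the spinor norm that takes the reflection in $v$ to $cQ(v)$; on $SO(V)$ it is the usual one. Using Hilbert symbols, define
\[
\xi(h)=\prod_p\xi_p(h_p),\qquad\xi_p(h_p)=(-d,\sn h_p)_p .
\]
Rational spinor norms are positive, so $\xi$ is trivial on $\Gamma$ by Hilbert reciprocity. Thus $\xi$ is a nontrivial character that belongs to $\Au$. Each $\xi_p$ is trivial on the orthogonal group of $\langle c,cd\rangle$, since there $cQ(v)$ has the form $x^2+dy^2$.

\begin{lemma}\label{TwistedLem}
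Let $\varphi\in\Sw(V^g)$, and let $T$ be a positive definite rational $g\times g$ matrix whose determinant is not a square. Then the $T$-th Fourier coefficient of $\theta(\varphi,\xi)$ vanishes.
\end{lemma}

\begin{proof}
We may assume that $T=T_Y$ for some $Y\in V^g$. Let $W$ be the plane orthogonal to $Y$. Its determinant is $d\det T$ modulo squares. By Witt's theorem the coefficient equals
\[
\frac12\int_{SO(W)(\Q)\backslash H}\varphi(h^{-1}Y)\,\xi(h)\,dh .
\]
The fields $\Q(\sqrt{-d\det T})$ and $\Q(\sqrt{-d})$ are distinct, so some prime $\ell$ splits in the first and is inert in the second. Then $W_\ell$ is hyperbolic, every square class is a spinor norm from $SO(W_\ell)$, and there is $t\in SO(W_\ell)$ with $\xi(t)=-1$. As $SO(W)$ is commutative, we may substitute $th$ for $h$. This changes the sign of the integral.
\end{proof}

\subsection{Results quoted from the theory of the theta correspondence}

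We use the following six facts, all for $m\geq3$. Induction is normalized.

\begin{enumerate}
\item[(T1)] (Howe duality \cite{Kud,GanTakHowe}.) The representation $\Theta(\sigma_p)$ has finite length. If it is nonzero, it has a unique irreducible quotient, and this quotient determines $\sigma_p$.

\item[(T2)] (Rallis \cite{RalHowe}, \cite[Chapter 3]{MVW}.) The map that sends $\varphi$ to the function $\Phi_\varphi(\alpha)=(\omega(\alpha)\varphi)(0)$ on $G(\Q_p)$ is injective on the space of coinvariants $\Theta(1)$.

\item[(T3)] (\cite{Kud}, \cite[Chapter 5]{MVW}.) Suppose that $p$ is odd, $V_p$ has a self-dual lattice, $\sigma_p$ is spherical and $\Theta(\sigma_p)\neq0$. Then the irreducible quotient of $\Theta(\sigma_p)$ is the spherical constituent of $\operatorname{Ind}_B^G(\chi_V\nu_p)$ for an unramified character $\nu_p$. Moreover $\sigma_p$ is the spherical constituent of the representation induced from the character $\nu_p\otimes1$ of the stabilizer of an isotropic line.

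\item[(T4)] (Siegel--Weil formula \cite{Wei}.) If $m\geq5$, then $\theta(\varphi,1)$ is the absolutely convergent Eisenstein series of the section $\Phi_\varphi$, with the Gaussian at infinity.

\item[(T5)] (Ginzburg, Jiang and Soudry \cite{GJS}; see also \cite{GanTak} and \cite[\S2]{BMM}.) Let $\sigma$ be an irreducible automorphic representation of $O(V)(\A)$, which is cuspidal since $V$ is anisotropic. Suppose that its partial standard $L$-function, which is meromorphic, is holomorphic for $\Re s>\frac m2-1$ and has a pole at $\frac m2-1$. Then there is a finite set $E$ of places, of even cardinality, such that the global theta lift of $\sigma\otimes\prod_{v\in E}\det_v$ to $G(\A)$ is nonzero.

\item[(T6)] If $\sigma\subset\Au$ and $\sigma_p$ is trivial at one prime where $V_p$ is isotropic, then every local component of $\sigma$ is a character whose restriction to the special orthogonal group factors through the spinor norm. This follows from strong approximation, by which $\operatorname{Spin}(V)(\Q)\operatorname{Spin}(V_p)$ is dense in $\operatorname{Spin}(V)(\A_f)$.
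\end{enumerate}

\section{Cusp forms as polynomials in theta constants}
\label{CuspSec}

Here we answer (I). Summing over an orbit in all variables but one produces a unary theta series times an Eisenstein series. The Rankin--Selberg method shows that such products detect every Fourier coefficient.

\begin{theorem}\label{CuspThm}
If $m\geq6$, then $S_{m/2}\subset R_m$.
\end{theorem}

\begin{proof}
Put $k=m/2$. By (T4), each element of $R_m$ is the sum of an Eisenstein series and an element of $R_m\cap S_k$. Since $R_m\cap S_k$ is a subrepresentation of the admissible unitary representation $S_k$, it suffices to show that a cusp form $F=\sum_{t>0}a_t(F)e^{\pi it\tau}$ orthogonal to $R_m$ is zero.

\smallskip

Fix a rational $t>0$ and write $\Q^m=\langle t\rangle\perp U$, where $\dim U\geq5$. For $f\in\Sw(\langle t\rangle)$ and $\varphi\in\Sw(U)$, the product $\theta(f)\theta(\varphi,1)$ lies in $R_m$. In its Petersson product with $F$, unfold the Eisenstein series $\theta(\varphi,1)$, integrate over $N(\Q)\backslash N(\A)$, and unfold the remaining sum over $x\in\Q^\times$ against the diagonal torus. The archimedean factor is $\int_0^\infty y^{k-2}e^{-2\pi ty}dy>0$, and we obtain
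\begin{equation}\label{UnfoldEq}
\int_{N(\A_f)\backslash G(\A_f)}a_t(\alpha F)\,\overline{(\omega(\alpha)f)(1)\,\Phi_\varphi(\alpha)}\,d\alpha=0 .
\end{equation}
The last unfolding is justified by the absolute convergence shown below.

\smallskip

We next check that enough local sections are available. The space $U_p$ is isotropic, so $Q:U_p\setminus\{0\}\to\Q_p$ is a surjective submersion. Hence every element of $\Sw(\Q_p)$ is the push-forward of some $\varphi_p$ supported away from $0$. If $w$ is the Weyl element, then $b\mapsto\Phi_{\varphi_p}(w\mathbf n(b))$ is, up to normalization, the Fourier transform of this push-forward. So every section supported in the open Bruhat cell is of the form $\Phi_{\varphi_p}$. By right translation the same holds for the section that is supported on $BG_0$ and equals $1$ on $G_0$, for any small congruence subgroup $G_0$.

\smallskip

Let $S$ be a finite set of primes containing $2$, such that outside $S$ the form $F$ is spherical, $t$ is a unit and a fixed lattice of $U$ is self-dual. For $p\notin S$ take the indicator functions of $\Z_p$ and of this lattice. For $p\in S$ let $f_p$ be the indicator function of a small group $1+p^j\Z_p$, and take the section above with $G_0$ fixing $f_p$ and $F$. By the Iwasawa decomposition, \eqref{UnfoldEq} becomes
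\[
a_t(F)+\sum_{l}\varepsilon_l\,l^{2-m}\,a_{tl^2}(F_l)=0 .
\]
Here $l>1$ runs over the integers prime to $S$, $|\varepsilon_l|=1$, and $F_l$ is one of the finitely many translates of $F$ under the preimage of $SL_2(\widehat\Z)$. The power of $l$ is the product of $l^2$ from the measure, $l^{-k}$ from $\omega$, and $l^{-k}$ from the action of $\mathbf d(l)$ on $F$.

\smallskip

We have $a_x(F_l)=O(x^{k/2-\delta})$, with $\delta=0$ by Hecke's bound, and with some $\delta>0$ for $k=3$ by Kloosterman's bound. The terms are therefore $O(l^{2-k-2\delta})$, uniformly in $S$, and $k+2\delta>3$. Letting $S$ exhaust the primes gives $a_t(F)=0$.
\end{proof}

Put $J=\vartheta_{0,0}\vartheta_{0,1/2}\vartheta_{1/2,0}$. By Jacobi's formula this is the cusp form
\begin{equation}\label{JacobiEq}
J(\tau)=\sum_{l\ \mathrm{odd}}\chi(l)\,l\,e^{\pi il^2\tau/4},\qquad\chi(l)=(-1)^{(l-1)/2}.
\end{equation}
The theorem thus provides universal denominators for the functions in (II) and (III).

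\begin{corollary}\label{DenominatorCor}
For all $a,b\in\Q$ and all rational $n>0$, the functions $J\vartheta'_{a,b}$ and $J(\tau)\vartheta_{0,0}(\tau)^2\vartheta_{a,b}(n\tau)$ belong to $R_6$.
\end{corollary}

\section{Theta derivatives as cubic polynomials}
\label{DerivativeSec}

We now determine which series $\theta'(f)$ belong to $R_3$. We first construct formulas, and then show that no other derivative has one.

\subsection{Summation over the orbit of Jacobi's formula}

\begin{lemma}\label{OrbitLem}
If $f\in\Sw_{\{2\}}$, then $\theta'(f)$ is a linear combination of the functions $J(r^2\tau+\beta)$ with $r\in\Q^\times$ and $\beta\in\Q$. In particular $\theta'(f)\in R_3$.
\end{lemma}

\begin{proof}
Being odd at $2$, the function $f$ vanishes at $2$-adically small $x$. Cutting it according to the $2$-adic valuation preserves all parities. So we may assume that $f$ is supported on $r(1+2\Z)$ with $r\in\Q^\times$.

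The function $l\mapsto\chi(l)f(rl)$ on the odd integers has some even period $P$, and it is even at every prime. Since $l^2\equiv l'^2\pmod{p^{2j}}$ implies $l\equiv\pm l'\pmod{p^j}$, it depends only on $l^2$ modulo $M=P^2$. Write it as $\sum_{j\bmod M}c_je^{2\pi ijl^2/M}$. Then \eqref{JacobiEq} gives
\[
\theta'(f)(\tau)=r\sum_{j\bmod M}c_j\,J\Big(4r^2\tau+\frac{8j}{M}\Big).
\]
It is clear from the definition of $\theta$ that $R_3$ is stable under the substitutions $\tau\mapsto r^2\tau+\beta$.
\end{proof}

\subsection{The obstruction at odd primes}

\begin{lemma}\label{SignLem}
Let $V=\langle1,c,cd\rangle$, let $\rho$ be a character of $\Q_p^\times$ with $\rho^2=1$, and let $\epsilon=\pm1$. Suppose that $\lambda:\Sw(V_p)\to\Sw(\Q_p)^\epsilon$ is a nonzero $G(\Q_p)$-map with $\lambda(h\varphi)=\rho(\sn h)\lambda(\varphi)$ for $h\in SO(V_p)$. Then $\epsilon=(-d,-1)_p\,\rho(c)$.
\end{lemma}

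\begin{proof}
The map $\lambda$ is onto, so the distribution $D(\varphi)=\lambda(\varphi)(1)$ is nonzero. Equivariance under $N$ shows that $D$ factors through restriction to the sphere $Q=1$. The sphere is the $SO(V_p)$-orbit of the first basis vector $e_1$. Hence $D$ is a multiple of its invariant measure times the function $he_1\mapsto\rho(\sn h)$.

The rotation $\operatorname{diag}(-1,-1,1)$ sends $e_1$ to $-e_1$ and has spinor norm $c$. Writing $\varphi^-(x)=\varphi(-x)$, we get $D(\varphi^-)=\rho(c)D(\varphi)$.

A lift of $-1\in SL_2(\Q_p)$ acts on $\Sw(\Q_p)$ by $f\mapsto\kappa f^-$ for some constant $\kappa$. On the Weil representation of $\langle c,cd\rangle$ it acts by $\varphi\mapsto(-d,-1)_p\varphi^-$. So it acts on $\Sw(V_p)$ by $\varphi\mapsto\kappa(-d,-1)_p\varphi^-$, and equivariance of $\lambda$ gives $\epsilon D(\varphi)=(-d,-1)_pD(\varphi^-)$.
\end{proof}

\begin{theorem}\label{DerivativeThm}
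For odd $f\in\Sw(\Q)$, one has $\theta'(f)\in R_3$ if and only if $f\in\Sw_{\{2\}}$. Consequently $\vartheta'_{a,b}$ is a cubic polynomial in the theta constants if and only if $\ord(a,b)$ is $1$ or a power of a prime.
\end{theorem}

\begin{proof}
The odd $f$ with $\theta'(f)\in R_3$ form a subrepresentation. It is therefore a sum of spaces $\Sw_\Sigma$ with $|\Sigma|$ odd, and $\Sigma=\{2\}$ occurs by Lemma \ref{OrbitLem}.

Suppose that $\Sigma$ occurs, and take $V=\Q^3$. Since \eqref{SurjectionEq} is onto, there is an irreducible $\sigma\subset\Au$ such that the forms $\theta(\varphi,u)$, $u\in\sigma$, are not all orthogonal to $\theta'(\Sw_\Sigma)$. The Petersson product then gives a nonzero map $\Theta(\sigma)\to\Sw_\Sigma$. So $\Sw(\Q_p)^{\epsilon_p}$ is a quotient of $\Theta(\sigma_p)$ for each $p$, where $\epsilon_p=-1$ exactly for $p\in\Sigma$.

Choose a prime $\ell\equiv1\pmod4$ outside $\Sigma$ at which $\sigma$ is spherical. Then $V_\ell$ is the sum of $\langle1\rangle$ and a hyperbolic plane, so $\chi_V=\chi_{\langle1\rangle}$ at $\ell$. The map $f\mapsto\Phi_f$ embeds $\Sw(\Q_\ell)^+$ in $\operatorname{Ind}_B^G(\chi_V|\cdot|^{-1/2})$. By (T3), $\sigma_\ell$ is the spherical representation of $O(V_\ell)$ with parameter $|\cdot|^{-1/2}$, which is the trivial one.

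By (T6), we can now apply Lemma \ref{SignLem} at every prime, with $c=d=1$. It gives $\epsilon_p=(-1,-1)_p$, that is, $\Sigma=\{2\}$.

\smallskip

For the second assertion, put $e=\ord(a,b)$. We use Lemma \ref{ParityLem} to list the sets $\Sigma$ in which $f_{a,b}$ has a nonzero component, recalling that $\theta'$ kills those with $|\Sigma|$ even. If $e$ is $1$ or a power of $2$, they are contained in $\{2\}$. If $e$ is a power of an odd prime $p$, they are $\{2\}$ and $\{2,p\}$. In both cases $\vartheta'_{a,b}\in R_3$. If $e$ is even and has an odd prime factor $p$, then $\{p\}$ occurs. If $e$ is odd and has two prime factors $p\neq q$, then $\{2,p,q\}$ occurs. In these cases $\vartheta'_{a,b}\notin R_3$.
\end{proof}

For example, $\vartheta'_{1/2,1/6}$ and $\vartheta'_{0,1/4}$ are cubic polynomials, while $\vartheta'_{0,1/3}$ and $\vartheta'_{1/2,1/3}$ are not.

\subsection{Cubic formulas with rescaled arguments}

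The obstruction disappears if other ternary forms are allowed. This explains why Theorem \ref{DerivativeThm} is compatible with the formulas of \cite{Zem}. The next statement is a classical form of the correspondence studied in \cite{Sni}.

\begin{theorem}\label{RescaledCubicThm}
Every $\vartheta'_{a,b}$ is a linear combination of products
\[
\vartheta_{a_1,b_1}(\tau)\,\vartheta_{a_2,b_2}(c\tau)\,\vartheta_{a_3,b_3}(cd\tau)
\]
with rational characteristics and positive integers $c,d$.
\end{theorem}

\begin{proof}
Let $|\Sigma|$ be odd. Choose $c,d>0$ such that $(-c,-d)_p=-1$ exactly for $p\in\Sigma$, and put $V=\langle1,c,cd\rangle$. It suffices to show that the representation $\Pi=\{\theta(\varphi,\xi):\varphi\in\Sw(V)\}$ contains $\theta'(\Sw_\Sigma)$.

Since $\xi$ is trivial on the stabilizer of $e_1$ in $H$, the coefficient of $e^{\pi i\tau}$ in $\theta(\varphi,\xi)$ is positive when $\varphi$ is the indicator function of a small neighbourhood of $e_1$. Thus $\Pi\neq0$. By \eqref{ConstantEq} and Lemma \ref{TwistedLem}, it consists of cusp forms whose exponents are all squares.

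Being stable under $G(\A_f)$, the space $\Pi$ contains a nonzero form with character on some $\Gamma_0(4M)$. Vign\'eras \cite{Vig} proved that such a form of weight $3/2$, if supported on finitely many square classes, is a combination of unary theta series. So $\Pi$ contains $\theta'(f)$ for some odd $f\neq0$, and hence contains some $\theta'(\Sw_{\Sigma'})$ with $|\Sigma'|$ odd. Projecting onto this space and applying Lemma \ref{SignLem} with $\rho=(-d,\cdot)_p$ gives $\epsilon_p=(-d,-c)_p$. Therefore $\Sigma'=\Sigma$.
\end{proof}

\section{Theta constants with a rescaled argument}
\label{RescaledSec}

We turn to (III). If $n$ is a square, then $\vartheta_{a,b}(n\tau)$ lies in $R_1$. For every other $n$ there are counterexamples.

\begin{theorem}\label{RescaledThm}
Let $n$ be a positive rational number that is not a square, and let $\ord(a,b)$ be odd and greater than $1$. If $L\in R_1$ and $\vartheta_{a,b}(n\tau)L(\tau)\in R_2$, then $L=0$.
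\end{theorem}

\begin{proof}
The function $F(\tau)=\vartheta_{a,b}(n\tau)$ is a nonzero theta series of $\langle n\rangle$. By Lemma \ref{ParityLem}, $f_{a,b}$ is odd at $2$. So are all its translates under $\omega$, which therefore vanish at $0$. Hence $F$ is a cusp form. We show that $FL$ is orthogonal to $R_2$, which proves the theorem.

Write $L=\theta(f_0)$ and $y=\Im\tau$, and let $f_1,f_2\in\Sw(\Q)$. The Petersson product of $FL$ with $\theta(f_1)\theta(f_2)$ is the integral of $\Psi_1\Psi_2$ over a modular curve, where
\[
\Psi_1=y^{1/2}F\,\overline{\theta(f_1)},\qquad\Psi_2=y^{1/2}\theta(f_0)\,\overline{\theta(f_2)} .
\]
At each cusp the exponents of $F$ are of the form $nx^2$ with $x\neq0$, and those of $\theta(f_1)$ are squares. So $\Psi_1$ decreases rapidly and has constant term zero at every cusp.

In the double sum $\Psi_2$ over $(x,x')$, put $c=x-x'$ and apply Poisson summation in $(x+x')/2$. This gives
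\[
\Psi_2(\tau)=\sum_{(c,d)\in\Q^2}\phi(c,d)\exp\Big(-\frac{\pi|c\tau+d|^2}{2y}\Big)
\]
for some $\phi\in\Sw(\Q^2)$. Take a principal congruence subgroup that preserves $\Psi_1$ and $\phi$, and group the terms into its orbits. For a nonzero orbit, the integral against $\Psi_1$ unfolds to an integral of the constant term of $\Psi_1$ at the cusp $-d/c$, so it vanishes.

The zero orbit contributes a multiple of $\int\Psi_1$. By the same unfolding, $\Psi_1$ is orthogonal to the real-analytic Eisenstein series $E(\tau,s)$. The residue of $E(\tau,s)$ at $s=1$ is a nonzero constant, so $\int\Psi_1=0$.
\end{proof}

For instance, Dedekind's $\eta(\tau)$, a constant multiple of $\vartheta_{1/6,1/2}(3\tau)$, is not such a quotient. Some condition on the characteristic is needed, because
\[
\vartheta_{0,1/2}(2\tau)\,\vartheta_{1/2,0}(\tau)=\sqrt2\,\vartheta_{1/2,1/4}(\tau)\,\vartheta_{0,1/4}(\tau).
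\]
Indeed, both sides equal $2\eta(\tau)\eta(2\tau)$ by the triple product identity.

\section{Relations outside the Riemann ideal}
\label{RelationSec}

We first make (IV) precise. Fix the genus $g$, and let $\mathcal P$ be the symmetric algebra of $\Sw(\Q^g)$. Its elements are formal polynomials in the theta constants with rational characteristics, and $\mathcal P_m$ is a quotient of $\Sw((\Q^m)^g)$. The ideal $\mathcal K=\bigoplus\mathcal K_m$ of all relations is the kernel of $\theta$.

\smallskip

The generalized Riemann relations of \cite[Chapter II, \S6]{Mum} are the identities
\[
\theta(\varphi)=\theta(\gamma\varphi),\qquad\gamma\in O(m,\Q).
\]
Riemann's quartic relation comes from a $4\times4$ matrix with entries $\pm\frac12$. Let $\mathcal I_m\subset\mathcal K_m$ be the span of the images of the $\varphi-\gamma\varphi$. Then $\mathcal I=\bigoplus\mathcal I_m$ is an ideal, which we call the {\it Riemann ideal}. We read (IV) as asking whether $\mathcal I=\mathcal K$ or, more weakly, whether $\sqrt{\mathcal I}=\mathcal K$. Passing through other quadratic forms would not enlarge $\mathcal I$, since a chain of isometries from $\Q^m$ to itself composes to an element of $O(m,\Q)$.

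\smallskip

In the rest of this section $V=\Q^{g+2}$, and $\xi$ is the character with $c=d=1$. We construct a linear functional that kills $\mathcal I_{g+2}$.

For $p\neq5$, let $\Omega_p\subset V_p^g$ be the set of orthonormal $g$-tuples. It is the orbit of $Y_0=(e_1,\dots,e_g)$ and has an invariant measure. Since $\xi_p$ is trivial on the stabilizer of $Y_0$, we may put $\xi_p(hY_0)=\xi_p(h)$. Define
\[
\mu_p(\varphi)=\int_{\Omega_p}\varphi(Y)\,\xi_p(Y)\,dY\quad(p\neq5),\qquad
\mu_5(\varphi)=\int_{V_5^g}\varphi(Y)\,dY .
\]
For odd $p$ the group $O(g+2,\Z_p)$ is transitive on the integral points of $\Omega_p$, and its spinor norms are units. So $\xi_p=1$ on these points. We normalize the measures at odd primes so that $\mu_p$ takes the value $1$ on the indicator function of the integral matrices.

\begin{lemma}\label{FunctionalLem}
The functional $\mu=\bigotimes\mu_p$ on $\Sw(V^g)$ satisfies $\mu(h\varphi)=\xi(h)\mu(\varphi)$ for $h\in H$. It descends to $\mathcal P_{g+2}$ and vanishes on $\mathcal I_{g+2}$.
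\end{lemma}

\begin{proof}
At $p\neq5$ the equivariance holds by construction. At $5$ the Haar measure is invariant, and $\xi_5=1$ because $-1$ is a square in $\Q_5$. The second statement follows because $\xi$ is trivial on $\Gamma$, which contains the permutation matrices.
\end{proof}

\subsection{A cubic relation by direct calculation}

Let $g=1$. For $j\in\{0,1,4\}$, let $A_j$, $B_j$ and $C_j$ be the parts of the series $\vartheta_{1/2,0}$, $\vartheta_{0,0}$ and $\vartheta_{0,1/2}$ in which $4x^2\equiv j\pmod5$. Each is a linear combination of theta constants.

\begin{theorem}\label{CubicThm}
The relation
\begin{equation}\label{CubicEq}
A_0B_1C_1+A_1B_0C_1+A_1B_1C_0+A_4B_4C_4=0
\end{equation}
holds, and it does not belong to the Riemann ideal.
\end{theorem}

\begin{proof}
The left side collects the terms $e^{\pi it\tau/4}$ of $J$ with $t\equiv2\pmod5$. By \eqref{JacobiEq} there are none. This dissection of Jacobi's formula is the one behind Ramanujan's partition congruence modulo $5$.

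\smallskip

The substitution $X=2x$ commutes with $\Gamma$, so it preserves $\mathcal I_3$. After it, the relation is represented by $\varphi=\bigotimes\varphi_p$ with the following factors. The function $\varphi_2$ equals $(-1)^{X_3/2}$ on $(1+2\Z_2)\times2\Z_2\times2\Z_2$ and vanishes elsewhere. The function $\varphi_5$ is the indicator function of the nonempty open set $\{X\in\Z_5^3:Q(X)\equiv2\bmod5\}$. Every other $\varphi_p$ is the indicator function of $\Z_p^3$. Thus $\mu_p(\varphi_p)>0$ for odd $p$.

\smallskip

Let $X\in\Omega_2$ lie in the support of $\varphi_2$. We claim that $\xi_2(X)=\varphi_2(X)$. Both functions are even, so we may assume $X_1\equiv3\pmod4$. The reflection in $X-e_1$ takes $e_1$ to $X$, whence
\[
\xi_2(X)=(-1,2-2X_1)_2=
\begin{cases}
\ \ 1&\text{if }X_1\equiv7\pmod8,\\
-1&\text{if }X_1\equiv3\pmod8.
\end{cases}
\]
In the first case $(X_2/2)^2+(X_3/2)^2=(1-X_1^2)/4\equiv0\pmod4$, so $X_3/2$ is even. In the second case this sum is congruent to $2$ modulo $4$, so $X_3/2$ is odd. This proves the claim.

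As $e_1$ lies in the support of $\varphi_2$, we get $\mu_2(\varphi_2)>0$. So $\mu(\varphi)\neq0$, and Lemma \ref{FunctionalLem} applies.
\end{proof}

\subsection{The case of arbitrary genus}

In higher genus, the sum over an orbit with weight $\xi$ takes the place of $J$.

\begin{theorem}\label{GenusThm}
For every $g\geq1$ one has $\mathcal I_{g+2}\neq\mathcal K_{g+2}$.
\end{theorem}

\begin{proof}
Choose $\varphi_2$ with $\mu_2(\varphi_2)\neq0$. Let $\varphi_5$ be the indicator function of the integral $Y$ with $\det T_Y\equiv2\pmod5$, which is a nonempty open set. At the other primes take the indicator function of the integral matrices. Then $\mu(\varphi)\neq0$.

Consider the element $[\varphi,\xi]$ of $\mathcal P_{g+2}/\mathcal I_{g+2}$. By Lemma \ref{FunctionalLem} we have $\mu([\varphi,\xi])=\mu(\varphi)$, so this element is nonzero. Every rational $Y$ in the support of some $h\varphi$ satisfies $\det T_Y\equiv2\pmod 5$. So $T_Y$ is positive definite and its determinant is not a square. Lemma \ref{TwistedLem} now gives $\theta(\varphi,\xi)=0$.
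\end{proof}

\section{Completeness of the Riemann relations in degree at least six}
\label{CompleteSec}

In this section $g=1$ and $V=\Q^m$ with $m\geq6$. Then $\mathcal P_m/\mathcal I_m=C(V)$, and our goal is to show that $\theta$ is injective on this space.

Every $V_p$ has Witt index at least $2$. Indeed, an anisotropic kernel has dimension at most $4$, and dimension $4$ forces the discriminant $(-1)^{m/2}$ to be a square. For $m=6$ this means $p\equiv1\pmod4$, and then $V_p$ is split. We are therefore in the stable range, where the following lemma holds. It belongs to the theory of low rank representations of Howe and Li \cite{Li}.

\begin{lemma}\label{StableLem}
Let $\sigma_p$ be a nontrivial irreducible unitary representation of $O(V_p)$ with $\Theta(\sigma_p)\neq0$. Then $\sigma_p$ is not a character, $\Theta(\sigma_p\otimes\det)=0$, and $\Theta(\sigma_p)$ is irreducible and unitary.
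\end{lemma}

\begin{proof}
See Appendix \ref{StableApp}.
\end{proof}

The main step is to pass from local to global nonvanishing.

\begin{lemma}\label{LiftLem}
Let $\sigma\subset\Au$ be an irreducible subspace orthogonal to the constants, with $\Theta(\sigma)\neq0$. Then $\Theta(\sigma)$ is irreducible, and $\theta(\varphi,u)\neq0$ for some $\varphi\in\Sw(V)$ and $u\in\sigma$.
\end{lemma}

\begin{proof}
If one $\sigma_p$ were trivial, then all components would be characters by (T6), and all would be trivial by Lemma \ref{StableLem}. This is excluded. Hence each $\pi_p=\Theta(\sigma_p)$ is irreducible and unitary, and $\Theta(\sigma)$ is irreducible.

\smallskip

Regard $\sigma$ as an automorphic representation that is trivial at infinity. For a large finite set $S$, (T3) gives $L^S(s,\sigma)=Z(s)D(s)$, where
\[
D(s)=\prod_{p\notin S}\big(1-\nu_p(p)p^{-s}\big)^{-1}\big(1-\nu_p(p)^{-1}p^{-s}\big)^{-1}
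\]
and $Z(s)$ comes from the trivial representations in dimension $m-2$. Explicitly, $Z(s)$ is
\[
\prod_{j=0}^{m-4}\zeta^S\Big(s-\frac m2+2+j\Big),
\]
multiplied by $L^S(s,\chi_V)$ when $m$ is even. It is holomorphic for $\Re s>\frac m2-1$ and has a simple pole at $\frac m2-1$. We must check that $D$ does not cancel this pole. We do not yet know that $\bigotimes'\pi_p$ is automorphic, so we use only unitarity.

\smallskip

Unitarity gives $p^{-1}\leq|\nu_p(p)|\leq p$. So $D(s)$ converges absolutely and has no zeros for $\Re s>2$. This settles the case $m\geq7$.

For $m=6$ we have $\chi_V(p)=(-1)^{(p-1)/2}$. By the classification of the spherical unitary representations of $SL_2(\Q_p)$, the number $\chi_V(p)\nu_p(p)$ has absolute value $1$ or lies in the real interval $[p^{-1},p]$. For real $s>2$, the $p$-th factor of $D(s)$ is therefore at least
\[
(1+p^{-s})^{-2}\quad(p\equiv1\bmod4),\qquad(1+p^{1-s})^{-1}(1+p^{-s})^{-1}\quad(p\equiv3\bmod4).
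\]
Since $\sum_{p\equiv3\,(4)}p^{1-s}=-\frac12\log(s-2)+O(1)$, we get $D(s)\gg(s-2)^{1/2}$ as $s\to2^+$. Thus the meromorphic function $L^S(s,\sigma)$ is unbounded near $2$, and it has a pole there.

\smallskip

By (T5), the global lift of $\sigma\otimes\prod_{v\in E}\det_v$ is nonzero for some $E$ of even cardinality. Lemma \ref{StableLem} shows that $E$ contains no finite prime, so $E$ is empty. As $\sigma$ is trivial at infinity, only the $O(m,\mathbb R)$-invariant archimedean Schwartz functions contribute to the lift. They form an irreducible representation generated by the Gaussian. Hence the lift is nonzero with the Gaussian at infinity, which is the assertion.
\end{proof}

\begin{theorem}\label{CompleteThm}
In genus one, $\mathcal I_m=\mathcal K_m$ for every $m\geq6$.
\end{theorem}

\begin{proof}
Since \eqref{SurjectionEq} is onto, it suffices to show that its composite with $\theta$ is injective. The trivial representation occurs once in $\Au$. By (T2) and \eqref{ConstantEq}, its summand $\Theta(1)$ injects into $M_{m/2}/S_{m/2}$. All other summands map into $S_{m/2}$. So the kernel lies in the sum over the nontrivial $\sigma$.

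By Lemma \ref{LiftLem} and (T1), the nonzero $\Theta(\sigma)$ in this sum are irreducible, admissible and pairwise inequivalent. A nonzero kernel would therefore contain $\Theta(\sigma)\otimes\bar\iota$, for some $\sigma$ with $\Theta(\sigma)\neq0$ and some embedding $\iota:\sigma\to\Au$. This contradicts Lemma \ref{LiftLem} for the subspace $\iota(\sigma)$.
\end{proof}

\begin{corollary}\label{RadicalCor}
In genus one, $\vartheta_{0,0}^5\,\mathcal K\subset\mathcal I$ and $\sqrt{\mathcal I}=\mathcal K\neq\mathcal I$.
\end{corollary}

\begin{proof}
If $P\in\mathcal K$, then $\vartheta_{0,0}^5P$ and $P^6$ have no terms of degree less than $6$, so they lie in $\mathcal I$. The ideal $\mathcal K$ is prime and contains $\mathcal I$, so it is the radical of $\mathcal I$. The inequality is Theorem \ref{CubicThm}.
\end{proof}

\section{Conclusions}

All four of Mumford's questions now have answers. The answer to (I) is yes, also for half-integral weights greater than $3$. The answer to (II) is no, and Theorem \ref{DerivativeThm} lists exactly the characteristics for which a cubic formula exists. The answer to (III) is no for every non-square $n$, although a sextic divided by a quintic always suffices by Corollary \ref{DenominatorCor}. For (IV), the generalized Riemann relations fail to generate the ideal of relations in every genus. In genus one, where the question was posed, every relation does follow from them once one may cancel a power of $\vartheta_{0,0}$.

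\smallskip

The negative answers to (II) and (IV) have a common source, the sum over an orbit weighted by the spinor character $\xi$. Its Fourier coefficients lie in a single square class. This produces unary theta series of one prescribed parity, and it forces all the other coefficients to vanish for a global reason that the Riemann relations do not see.

\smallskip

Three finer points are not settled here. We have not decided whether $\mathcal I_m=\mathcal K_m$ in genus one for $m=2,4,5$. We have not proved an analogue of Theorem \ref{CompleteThm} for $g\geq2$. Finally, Theorems \ref{CuspThm} and \ref{CompleteThm} give no bound on the denominators of the characteristics that are needed.

\appendix

\section{Proof of Lemma \ref{StableLem}}
\label{StableApp}

We drop the subscript $p$. Thus $V$ is a quadratic space over $\Q_p$ of dimension $m\geq6$ and Witt index at least $2$.

\smallskip

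{\it Characters.} We use the principle that there is no nonzero equivariant distribution for an algebraic action if no orbit carries one \cite[\S6]{BerZel}. An orbit carries none if the character takes the value $-1$ on an involution in a stabilizer.

A nontrivial character of $O(V)$ takes the value $-1$ on some reflection. The orthogonal complement of any vector contains a nondegenerate subspace of dimension $4$, which represents every nonzero number. So every vector is fixed by a conjugate of that reflection. Hence no nontrivial character is a quotient of $\Sw(V)$, and $\sigma$ is not a character.

Similarly, every pair of vectors is fixed by a reflection, so $\det$ is not a quotient of $\Sw(V^2)=\Sw(V)\otimes\Sw(V)$. By complex conjugation, $\sigma^\vee$ is a quotient of $\Sw(V)$. Therefore $\sigma\otimes\det$ is not, that is, $\Theta(\sigma\otimes\det)=0$.

\smallskip

{\it Irreducibility.} Write $V=X\oplus V_0\oplus X^*$, where $X$ and $X^*$ are dual isotropic planes. The unipotent radical $U$ of the stabilizer of $X$ is the Heisenberg group of $V_0\otimes X$, with centre $Z\cong\Q_p$. The group $GL(X)$ acts on $Z$ through the determinant.

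Let $\Sw_0=\Sw(V_0)$ be the irreducible representation of $U$ with central character $\psi$, and let $\omega_0$ be the Weil representation of the cover of $SL(X)$ on it. By the Stone--von Neumann theorem, every smooth representation $\rho$ of $SL(X)U$ satisfies
\[
\rho_{Z,\psi}=\FJ(\rho)\otimes\Sw_0
\]
for a representation $\FJ(\rho)$ of that cover, which we identify with $G$. The functor $\FJ$ is exact.

In the mixed model \cite{Kud,MVW}, the representation $\omega$ is realized on the $\Sw_0$-valued Schwartz functions $\phi$ on $\Hom(X,\Q_p^2)=M_2(\Q_p)$. An element $\alpha\in G$ sends $\phi$ to $x\mapsto\omega_0(\alpha)\phi(\alpha^{-1}x)$, and $SL(X)$ acts by right translation. An element $z\in Z$ acts by $\psi(z\det x)$. An element $v\in V_0\otimes X$ acts on the value $\phi(x)$ as the Heisenberg element $(1\otimes x)v$.

Thus $\omega_{Z,\psi}$ is obtained by restricting to $\det x=1$. Replace $\phi$ there by the function $\tilde x\mapsto\omega_0(\tilde x)^{-1}\phi(x)$ on $G$. Then $U$ acts on the values only. This identifies $\FJ(\omega)$, as a representation of $G\times G$, with the part of $C_c^\infty(G)$ on which the kernel of the covering acts by the sign $(-1)^m$.

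For an irreducible $\pi$ with this sign, the maximal $\pi$-isotypic quotient of $C_c^\infty(G)$, on either side, is $\pi\otimes\pi^\vee$. We also have a surjection
\[
\FJ(\omega)\longrightarrow\FJ(\sigma)\otimes\Theta(\sigma).
\]

Suppose that $\FJ(\sigma)=0$. All nontrivial characters of $Z$ are conjugate, so $Z$ acts trivially on $\sigma$. The normal subgroup generated by $Z$ is the spinor kernel, and so $\sigma$ is a character. This has been excluded, and hence $\FJ(\sigma)\neq0$.

Let $\pi$ be the irreducible quotient of $\Theta(\sigma)$. Then $\FJ(\sigma)$ is a nonzero quotient of $\pi^\vee$, so it equals $\pi^\vee$. By the same argument on the other side, $\Theta(\sigma)$ is a quotient of $\pi$. Therefore $\Theta(\sigma)=\pi$.

\smallskip

{\it Unitarity.} Let $\sigma^0$ be the kernel of $\sigma\to\sigma_Z$. It is nonzero, and $\sigma^0_{Z,\psi}=\sigma_{Z,\psi}$. For $v,v'\in\sigma^0$, the function $z\mapsto\langle\sigma(z)v,v'\rangle$ is the Fourier transform of a measure with compact support in $\Q_p^\times$. An open subgroup of $GL(X)$ fixes $v$ and $v'$, so this measure is invariant under an open subgroup of $\Q_p^\times$. It therefore has a locally constant density.

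Let $b(v,v')$ be the value of this density at $1$. The form $b$ is positive semidefinite, it is invariant under $SL(X)U$, and it factors through $\sigma_{Z,\psi}=\pi^\vee\otimes\Sw_0$. It is nonzero, because $GL(X)$ moves any point of $\Q_p^\times$ to $1$. Since $\pi^\vee\otimes\Sw_0$ is irreducible, $b$ is definite on it.

Invariance under $U$ shows that $b$ is the product of a form on $\pi^\vee$ with the $L^2$ inner product on $\Sw_0$. The latter is invariant under $\omega_0$, so the former is $G$-invariant. Hence $\pi^\vee$, and with it $\pi$, is unitary. \qed

\end{document}
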